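\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bil}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tame Jacobian algebras with arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Jacobian algebras are tame when the potential may be degenerate and the quiver may have loops and $2$-cycles. If the quiver is connected and has at least eleven vertices, the algebra is tame precisely when, up to mutation, it comes from a triangulated surface with weighted punctures and orbifold points of order three. This leaves out only finitely many quivers. The tubular Jacobian algebras of type $(6,3,2)$ show that the bound is sharp.
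\end{abstract}

\maketitle

\section{Introduction}

Quivers with potential (QPs) and their Jacobian algebras $\cP(Q,W)$ entered the theory of cluster algebras in~\cite{DWZ}. Geiss and González-Silva~\cite{GG} proved that the Jacobian algebras attached to tubular cluster categories are tame of polynomial growth. Geiss, Labardini-Fragoso and Schröer~\cite{GLS} determined the representation type for non-degenerate potentials on quivers without loops or $2$-cycles. Apart from a few small mutation classes, such an algebra is tame exactly when its quiver is of finite mutation type. These quivers were classified in~\cite{FeST}. Related notions of tameness are studied in~\cite{HY}.

Non-degeneracy is natural for cluster algebras, but it excludes many Jacobian algebras. Examples are the weighted surface algebras with higher multiplicities~\cite{ES1,Lad}, the gentle algebras of orbifolds~\cite{LM}, and the contraction algebras of smooth threefold flops. Beyond the non-degenerate case, the classification results that we know concern special classes. Erdmann and Skowroński~\cite{ES2} treat tame symmetric algebras with $2$-regular quiver and simple modules of period four, and Wang~\cite{Wa} treats contraction algebras.

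We remove the assumption of non-degeneracy. The ground field is $\CC$. A potential is \emph{reduced} if its cycles have length at least three, and every Jacobian algebra is given by a reduced potential.

\begin{theorem}\label{thm:main}
Let $Q$ be a finite connected quiver with at least eleven vertices, possibly with loops and $2$-cycles, and let $W$ be a reduced potential on $Q$. Then $\cP(Q,W)$ is tame if and only if a finite sequence of mutations, at vertices lying on no loop or $2$-cycle, transforms $(Q,W)$ into a QP which is right equivalent to a surface QP.
\end{theorem}

The algebra need not be finite dimensional. Surface QPs are defined in Section~\ref{ssec:surf}. One starts from an ideal triangulation and replaces each self-folded triangle by one of the four \emph{caps} in Table~\ref{t:caps}. The potential is
\[
W=T+\sum_p f_p(c_p).
\]
Here $T$ is the sum of the triangles and the cap terms, $c_p$ is the cycle around the puncture $p$, and $f_p$ is a power series. The caps S, D and F correspond to punctures of weight $1$, $2$ and at least $3$, and O corresponds to an orbifold point of order three. On the quiver of a surface QP, tameness can be read off from the terms of length at most four, see Proposition~\ref{prp:crit}.

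\begin{table}[ht]
\begin{tabular}{clcc}
cap & modification at the vertex $u$ & cap term & $\theta_u$\\ \hline
S & split $u$ into $u^+$ and $u^-$ & none & $e_{u^+}-e_{u^-}$\\
O & add a loop $\eps$ at $u$ & $\eps^3$ & $\eps$\\
D & add a vertex $v$ and arrows $\beta\colon u\to v$, $\gamma\colon v\to u$ & $(\beta\gamma)^2$ & $\beta\gamma$\\
F & as for D, and add a loop $\eps$ at $v$ & $\beta\eps\gamma$ & $\beta\gamma$
\end{tabular}
\medskip
\caption{The four caps}\label{t:caps}
\end{table}

Surface QPs combine the constructions of~\cite{La,ES1,Lad,LM}; see also~\cite{LLMP} for quivers with $2$-cycles attached to triangulations. Their tameness follows from a degeneration argument of the kind used in~\cite{GLS,ES1}. The main point of Theorem~\ref{thm:main} is that there are no other examples.

The bound eleven is sharp. The tubular QPs of type $(6,3,2)$ have ten vertices, and they are tame and non-degenerate~\cite{GG}. Their mutation class $E_8^{(1,1)}$ does not come from a surface~\cite{FeST}. We do not classify the tame potentials on quivers with at most ten vertices. Only finitely many such quivers can occur, since three parallel arrows force wildness.

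The proof goes as follows. A loop or a $2$-cycle is invisible in the exchange matrix of $Q$. However, a small perturbation of $W$ turns it into a new simple module, and this module gives a new vertex. We show in Section~\ref{sec:morse} that the enlarged quiver still carries a tame potential. Repeating this, we reach a quiver to which~\cite{GLS} and~\cite{FeST} apply. Each new vertex yields a vector with small support in the kernel of the exchange matrix, and a large surface has very few such vectors. This determines $Q$ in Section~\ref{sec:quivers}, and the same method determines $W$ in Section~\ref{sec:pot}.

The idea of breaking up a potential into simple critical points comes from contraction algebras, where it computes Gopakumar--Vafa invariants~\cite{HT}. Local models given by Ext-quivers go back to~\cite{LP}; see~\cite{To} for a version with potentials.

\section{Preliminaries}

\subsection{Quivers with potential}\label{ssec:qp}
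Paths are composed from left to right. A \emph{potential} is a possibly infinite linear combination of cycles of length at least two, taken up to rotation. The Jacobian algebra $\cP(Q,W)$ is the completed path algebra modulo the closed ideal generated by the cyclic derivatives $\partial_\alpha W$. Its modules are always finite dimensional. Thus they are the nilpotent representations of $Q$ which are annihilated by all $\partial_\alpha W$. We call $W$, or $(Q,W)$, tame or wild if $\cP(Q,W)$ is so. A \emph{$2$-cycle} joins two different vertices, and two different vertices are \emph{neighbours} if an arrow joins them.

After a linear change of arrows, the quadratic part of $W$ is a sum of squares of loops and of $2$-cycles, no two of which have an arrow in common. Let $E$ be the set of arrows involved. The equations $\partial_\alpha W=0$ for $\alpha\in E$ can be solved for the arrows in $E$. Substituting the solutions into $W$ gives the \emph{reduced part} of $W$, compare~\cite[Thm.~4.6]{DWZ}. This is a reduced potential on $Q\setminus E$ with the same Jacobian algebra. Its cubic terms are those of $W$ which avoid $E$.

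We equip $\ZZ^{Q_0}$ with the skew-symmetric form
\[
\bil{\mathbf e_i,\mathbf e_j}=\#\{i\to j\}-\#\{j\to i\}.
\]
Vectors in its kernel are called \emph{radical}. A vertex $i$ is \emph{null} if $\mathbf e_i$ is radical. Two different non-null vertices $i,j$ are \emph{twins} if $\mathbf e_i-\mathbf e_j$ is radical. Mutation at $k$ changes the matrix of the form according to the change of basis
\begin{equation}\label{eq:mut}
\mathbf e_k'=-\mathbf e_k,\qquad \mathbf e_i'=\mathbf e_i+\max(\bil{\mathbf e_i,\mathbf e_k},0)\,\mathbf e_k\quad(i\neq k).
\end{equation}

\subsection{Number of parameters}
Let a linear algebraic group $G$ act on a variety $Z$. Write $\mu(Z)$ for the largest dimension of a locally closed subset which meets each orbit in finitely many points. Equivalently,
\[
\mu(Z)=\max_r\,(\dim Z^r+r-\dim G),
\]
where $Z^r$ is the closed set of points whose stabilizer has dimension at least $r$. The first description gives a \emph{comparison principle}. Let $R\subset Z\times Z'$ be a constructible relation which projects onto $Z$. If each orbit of $Z'$ is related to only finitely many orbits of $Z$, then $\mu(Z)\le\mu(Z')$.

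For a dimension vector $d$ of total dimension $|d|$, let $\mu(W,d)$ be the number of parameters of the variety of $\cP(Q,W)$-modules with dimension vector $d$. It depends only on the terms of $W$ of length at most $|d|$. By Drozd's theorem, $W$ is either tame or wild, see~\cite{Dr} and~\cite[Sec.~2.3]{GLS}. In the first case $\mu(W,d)\le|d|$ for all $d$. In the second case $\mu(W,d)/|d|$ is unbounded, see~\cite{dlP}. So the comparison principle transfers tameness whenever the dimensions are linearly bounded.

We need a variant of the semicontinuity theorems of Geiss~\cite{Ge} and Crawley-Boevey~\cite{CB2} which allows non-nilpotent representations. Let $W$ be a finite potential and let $s\in\rep(Q,d)$ be semisimple. Denote by $Z(W,s)$ the variety of representations which have semisimplification $s$ and are annihilated by all $\partial_\alpha W$.

\begin{lemma}\label{lem:semi}
Let $Y$ be an irreducible variety. Let the finite potential $W_t$ and the semisimple representation $s_t\in\rep(Q,d)$ depend regularly on $t\in Y$. If $\mu(Z(W_t,s_t))\ge m$ for a dense set of $t$, then this holds for all $t$.
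\end{lemma}

\begin{proof}
The semisimplification of a representation is determined by the traces of the cycles. Hence the $Z(W_t,s_t)$ are the fibres of a closed subset $Z$ of $Y\times\rep(Q,d)$, which is stable under $G=\prod_i\mathrm{GL}(d_i)$. There are an $r$ and an irreducible component $Z_0$ of $Z^r$ whose fibres have dimension at least $m+\dim G-r$ over a dense subset of $Y$. As $Z_0$ is closed and $G$-stable, it contains $(t,s_t)$ for these $t$, and therefore for all $t$. So all fibres of $Z_0$ are non-empty. They then have at least the generic dimension.
\end{proof}

Taking $s_t=0$, we see that $\mu(W,d)$ is upper semicontinuous in $W$.

\begin{definition}
A quiver is \emph{tame} if it admits a tame reduced potential.
\end{definition}

\begin{corollary}\label{cor:def}
\begin{itemize}
\item[(a)] If the coefficients of $W_t$ are polynomials in $t\in\CC$ and $W_0$ is tame, then $W_t$ is tame for all but countably many $t$.
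\item[(b)] Let $(Q,W)$ be tame and reduced. Its restriction to a full subquiver is tame. If we delete a loop or a $2$-cycle from $Q$, the new quiver has a tame reduced potential whose cubic terms are those of $W$ in the remaining arrows.
\item[(c)] Suppose that $Q$ is not tame, and let $C>0$. There is a $d$ such that $\mu(W,d)>C|d|$ for every reduced potential $W$ on every quiver obtained from $Q$ by adding loops and $2$-cycles.
\item[(d)] A connected tame quiver with at least eleven vertices and without loops or $2$-cycles is the quiver $Q(\tau)$ of an ideal triangulation $\tau$ of a marked surface, in the sense of~\cite{FST}.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Each $d$ excludes finitely many $t$.

(b) The Jacobian algebra of a restriction is a quotient of $\cP(Q,W)$. For the second claim, let $q$ be the square of the loop, or the $2$-cycle. Apply (a) to $W+tq$ and take the reduced part.

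(c) For each $d$, the reduced potentials on $Q$ with $\mu(W,d)\le C|d|$ form an open set, defined in terms of finitely many coefficients. All these sets are defined over one countable field. If they were all non-empty, they would all contain a potential whose coefficients are algebraically independent over this field, and that potential would be tame. So one of them is empty. Now let $W$ be a reduced potential on a larger quiver as in the statement. Let $q$ be the sum of the added $2$-cycles and the squares of the added loops. Then $\mu(W+tq,d)>C|d|$ for $t\ne0$, and hence for $t=0$.

(d) The argument in (c) shows that a very general potential is tame. It is also non-degenerate~\cite[Cor.~7.4]{DWZ}. By~\cite[Thm.~1.2]{GLS}, non-degenerate potentials on a connected quiver of infinite mutation type are wild. So $Q$ is of finite mutation type. By the main theorem of~\cite{FeST}, a connected quiver of finite mutation type with at least eleven vertices comes from a triangulation.
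\end{proof}

\subsection{Coverings, contraction and mutation}
Give each arrow $\alpha$ a positive degree, equal to $1$ unless we say otherwise. The associated covering $\tilde Q$ has vertices $i_h$ for $i\in Q_0$ and $h\in\ZZ$. For each $\alpha\colon i\to j$ and each $h$ it has an arrow $i_h\to j_{h+\deg\alpha}$.

\begin{lemma}\label{lem:cover}
Let $(Q,W)$ be reduced. Let $\Gamma$ be a finite connected subquiver of $\tilde Q$, not necessarily full, which is neither Dynkin nor Euclidean. Suppose that no path of $\Gamma$ projects to a path which one further arrow closes up to a cycle occurring in $W$. Then $W$ is wild.
\end{lemma}

\begin{proof}
Each path occurring in a cyclic derivative acts as zero on the push-down of a representation of $\Gamma$. So the push-down is a $\cP(Q,W)$-module. The push-down functor preserves indecomposables, and identifies two of them only if they are shifts of each other~\cite[3.5]{Ga}. It is therefore finite-to-one on isomorphism classes. Since $\Gamma$ is wild, the comparison principle gives the claim.
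\end{proof}

\begin{lemma}\label{lem:contr}
Let $(Q,W)$ be tame and reduced, and let $\alpha\colon j\to k$ be an arrow such that there is no arrow $k\to j$. Identify $j$ with $k$, delete $\alpha$, and put $\alpha=1$ in $W$. The resulting QP is tame.
\end{lemma}

\begin{proof}
A module over the new Jacobian algebra gives a nilpotent representation of $Q$ on which $\alpha$ acts as the identity. It is annihilated by $\partial_\beta W$ for $\beta\neq\alpha$. It is also annihilated by $\partial_\alpha W$, since $\sum_\beta[\beta,\partial_\beta W]=0$. This construction is injective on isomorphism classes and at most doubles dimensions.
\end{proof}

Let $k$ be a vertex on no loop or $2$-cycle. As in~\cite{DWZ}, add an arrow $[ab]$ for each path $ab$ of length two through $k$, and replace each arrow $a$ at $k$ by an opposite arrow $a^*$. Let $[W]$ arise from $W$ by substituting $[ab]$ for $ab$. The \emph{mutation} of $(Q,W)$ at $k$ is the reduced part of $\tilde W=[W]+\sum[ab]b^*a^*$.

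For quivers without loops the next lemma is~\cite[Thm.~3.6]{GLS}. We include a proof, based on the mutation of representations in~\cite{DWZ}, because we allow loops away from $k$.

\begin{lemma}\label{lem:mut}
A reduced QP is tame if and only if its mutation at $k$ is tame.
\end{lemma}

\begin{proof}
Let $Q'$ be the quiver of $\tilde W$ with the vertex $k$ removed. Consider nilpotent representations $N$ of $Q'$ which are annihilated by $\partial_\alpha[W]$ for all arrows $\alpha$ of $Q$ not incident with $k$. Put $N_{\rm in}=\bigoplus_{a\colon i\to k}N_i$ and $N_{\rm out}=\bigoplus_{b\colon k\to j}N_j$. Let $\rho\colon N_{\rm in}\to N_{\rm out}$ and $\sigma\colon N_{\rm out}\to N_{\rm in}$ be given by the $[ab]$ and by the $\partial_{[ab]}[W]$, respectively. We classify the modules on both sides by triples $(N,U,V)$ of such an $N$ and subspaces with
\[
\im\sigma\subset U\subset\ker\rho,\qquad \im\rho\subset V\subset\ker\sigma .
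\]

A module for $W$ consists of $N$ and a factorization $N_{\rm in}\to M_k\to N_{\rm out}$ of $\rho$. Let $U$ be the kernel of the first map and $V$ the image of the second. The relations for the arrows at $k$ say exactly that $\im\sigma\subset U$ and $V\subset\ker\sigma$.

A module for $\tilde W$ consists of $N$ and a factorization $N_{\rm out}\to\tilde M_k\to N_{\rm in}$ of $-\sigma$. Let $V$ be the kernel of the first map and $U$ the image of the second. The remaining relations say that $U\subset\ker\rho$ and $\im\rho\subset V$.

Factorizations with the prescribed kernel and image exist, and they are unique up to isomorphism and direct summands $S_k$. They give nilpotent representations, because the entries of $\sigma$ lie in the arrow ideal. Thus having the same triple is a constructible relation to which the comparison principle applies in both directions, with linearly bounded dimensions.
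\end{proof}

\subsection{Surface QPs}\label{ssec:surf}
Let $\tau$ be an ideal triangulation of a connected oriented marked surface~\cite{FST}. We reserve the word \emph{triangle} for those which are not self-folded. A side of a triangle is a \emph{boundary} side, an \emph{inner} side shared with another triangle, or a \emph{pending} side, that is, a loop enclosing a self-folded triangle. A triangle is \emph{full} if it has no boundary side.

The quiver $Q^\flat$ has the inner and the pending sides as vertices. Each corner between two such sides gives an arrow, directed clockwise in its triangle. To \emph{split} a vertex $u$ means to replace it by two vertices $u^\pm$, and each arrow by all of its lifts. The symbol of an arrow then denotes the sum of its lifts. The quiver $Q(\tau)$ arises from $Q^\flat$ by deleting the $2$-cycles and splitting all pending vertices. We call $\{u^+,u^-\}$ a \emph{self-folded pair}.

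\begin{definition}
A \emph{surface quiver} is obtained from $Q^\flat$ by applying one of the caps of Table~\ref{t:caps} at each pending vertex. Let $T$ be the sum of the cap terms and of the $3$-cycles of the full triangles. If a puncture $p$ is a corner of some triangle, let $c_p$ be the product of the arrows around $p$, with $\theta_u$ inserted at each passage through a pending vertex $u$. For the puncture $p$ inside a cap of type F, let $c_p=\eps$. A \emph{surface potential} is a reduced potential of the form $T+\sum_pf_p(c_p)$ with $f_p\in x\CC[[x]]$. A \emph{surface QP} is a surface quiver with a surface potential.
\end{definition}

From now on $\tau$ has at least eleven arcs. Let $n_\Delta$, $I$ and $L$ be the numbers of triangles, inner sides and pending sides. The number of arcs is $I+2L$, and $3n_\Delta\ge2I+L$. We use the following facts.
\begin{itemize}
\item[(S1)] Two consecutive arrows of $Q^\flat$ either lie in the same triangle, which is then full, or are adjacent corners at the same marked point.
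\item[(S2)] Two triangles share at most two sides, and a triangle shares two sides with at most one other triangle. If two triangles share two sides, then one of their remaining sides is inner. The arrows between the shared sides form a double arrow or a $2$-cycle. In the second case they are the only two corners at a puncture. We call such a puncture \emph{bivalent}, and the shared sides its \emph{radii}.
\item[(S3)] A $3$-cycle of $Q^\flat$ is the cycle of a full triangle, or arises from such a cycle by replacing one arrow by a parallel arrow, or runs through three different triangles around a puncture with three corners.
\end{itemize}
The restrictions in (S2) hold because otherwise there would be at most six arcs, and (S3) follows from (S1). If $r,r'$ are the radii of a bivalent puncture, then $\mathbf e_r+\mathbf e_{r'}$ is radical.

\begin{lemma}\label{lem:rad}
\begin{itemize}
\item[(a)] Let $x\neq0$ be a radical vector of $Q(\tau)$ supported on at most three vertices, no two of which are neighbours. Then $x$ is a multiple of $\mathbf e_{u^+}-\mathbf e_{u^-}$ for a self-folded pair, or of $\mathbf e_r+\mathbf e_{r'}$ for the radii of a bivalent puncture.
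\item[(b)] Let $\Delta$ be a full triangle which shares at most one side with each other triangle, and let $i,j,k$ be the vertices of a lift of its $3$-cycle. Then $\mathbf e_i+\mathbf e_j+\mathbf e_k$ is not radical.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be radical, with at most three non-zero entries. Define $y$ on the sides by $y_g=x_g$ for inner sides, $y_u=x_{u^+}+x_{u^-}$ for pending sides, and $y=0$ on boundary sides. Call a side \emph{supported} if $y$ is non-zero on it. In a triangle with sides $g,g',g''$, give the corner between $g$ and $g'$ the value $\varphi=(y_g+y_{g'}-y_{g''})/2$.

In each triangle, the values at the two ends of a side $g$ have sum $y_g$. Their difference is the contribution of this triangle to $\bil{x,\mathbf e_g}$. Since $x$ is radical, the two triangles at an inner side give the same value at each of its ends, and the two ends of a pending side have the same value.

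We first exclude the following situation.
\begin{itemize}
\item[$(*)$] Every triangle has a non-zero corner, and every pending side has non-zero ends.
\end{itemize}
In this case every triangle has a supported side and every pending side is supported. If $s$ inner sides are supported, then $s+L\le3$ and $n_\Delta\le2s+L$. The number of arcs is then
\[
I+2L\le(3n_\Delta-L)/2+2L\le3(s+L)\le9,
\]
a contradiction.

Call a triangle \emph{mixed} if it has both a zero and a non-zero corner. A mixed triangle has two sides which join a zero corner to a non-zero corner, and these sides are supported and inner. If $y\neq0$, there is a mixed triangle, since otherwise connectedness would give $(*)$.

In case (b), $\varphi=1/2$ at all corners of $\Delta$. A mixed triangle would share two sides with $\Delta$, which proves (b).

In case (a), the claim is clear if $y=0$. Otherwise let $r,r'$ be the two sides of a mixed triangle found above. They are not neighbours in $Q(\tau)$, so they are the radii of a bivalent puncture $p$. At most three sides are supported, so the two triangles at $p$ are the only mixed ones. If $\varphi$ vanishes at $p$, it is non-zero at all other corners, which gives $(*)$. Hence $\varphi$ vanishes at all corners except those at $p$. Then $y$ is a multiple of $\mathbf e_r+\mathbf e_{r'}$. The difference between $x$ and this multiple is a combination of vectors $\mathbf e_{u^+}-\mathbf e_{u^-}$ with at most one non-zero entry, so it is zero.
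\end{proof}

In particular, the pairs of twins in $Q(\tau)$ are exactly the self-folded pairs. Thus no vertex has two twins, and no inner side has a twin.

\section{Morsification}\label{sec:morse}

\subsection{Adding vertices to a tame quiver}
Let $c$ be a cycle of length $\ell$ in $Q$ without repeated vertices. Assume that the full subquiver on its vertices has no further arrows, and put $\delta=\sum_{i\in c}\mathbf e_i$. For $r\ge1$ we define a quiver $Q^+$ as follows. Start with $Q$, and delete the arrows of $c$ if $\ell\le2$. Add $r$ vertices $x_1,\dots,x_r$. Join each $x_h$ with each $i\in Q_0$ by $|\bil{\delta,\mathbf e_i}|$ parallel arrows, directed so that $\bil{\mathbf e_{x_h},\mathbf e_i}=\bil{\delta,\mathbf e_i}$. We say that $x_h$ has \emph{class} $\delta$.

\begin{proposition}\label{prp:morse}
Let $W$ be a tame reduced potential on $Q$. Suppose that $c,\dots,c^r$ do not occur in $W$, and that $c^{r+1}$ does not occur if $\ell=1$. Then $Q^+$ is tame.
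\end{proposition}

For $\ell\le2$ and $r=1$ the hypothesis holds for every reduced potential.

\subsection{Proof of Proposition~\ref{prp:morse}}
Suppose that $Q^+$ is not tame. Choose $d^+$ as in Corollary~\ref{cor:def}(c), with $C=\ell$. Put
\[
d=\sum_{i\in Q_0}d_i^+\mathbf e_i+\sum_{h=1}^rd^+_{x_h}\delta,
\]
so that $|d|\le\ell|d^+|$. We show that $\mu(W,d)>|d|$, which contradicts tameness. For this we may discard the terms of $W$ of length greater than $|d|$. So let $W$ be finite.

\emph{Step 1: new simple modules.}
Let $f(c)$ be the part of $W$ which is supported on the vertices of $c$. For $t\in\CC$ put
\[
P_t(z)=z^{\epsilon}\prod_{h=1}^r\bigl(z-(ht)^\ell\bigr),
\]
where $\epsilon=1$ if $\ell=1$ and $\epsilon=0$ otherwise. Let $F_t$ be the polynomial without constant term whose derivative is the remainder of $f'$ modulo $P_t$. Its coefficients are polynomials in $t$, and $F_0=0$ by hypothesis. If $\ell=1$, it has no linear term. Thus $W_t=W-F_t(c)$ is a family of potentials with $W_0=W$. Its quadratic part involves only arrows of $c$, and vanishes if $\ell\ge3$.

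Let $X_h(t)$ be the representation with dimension vector $\delta$ on which every arrow of $c$ acts by the scalar $ht$. The derivative of $f-F_t$ vanishes at $(ht)^\ell$, and no other arrow joins two vertices of $c$. Hence $X_h(t)$ is annihilated by all $\partial_\alpha W_t$. For $t\neq0$, the vertex simples $S_i$ and the $X_h(t)$ form a set $\Sigma$ of pairwise non-isomorphic simple $\CC Q$-modules. Let $s_t$ be their direct sum with multiplicities $d^+$. It depends regularly on $t\in\CC$, and $s_0=0$.

\emph{Step 2: the local QP.}
Fix $t\ne0$. Let $Q'$ be the Ext-quiver of $\Sigma$ over $\CC Q$, and let $B$ be its completed path algebra. Since $\CC Q$ is formally smooth, its completion at $\Sigma$ is Morita equivalent to $B$, see~\cite{CQ,LP}. So the elements of $\CC Q$ act by matrices over $B$, and this gives an equivalence $N\mapsto M$ from the nilpotent representations of $Q'$ to the $\CC Q$-modules with composition factors in $\Sigma$. Let $W'$ be the sum of the diagonal entries of the matrix of $W_t$, with the constant terms removed.

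A representation is annihilated by the cyclic derivatives of a potential if and only if the trace of the potential is constant along all its first order deformations. First order deformations are self-extensions, so those of $N$ and $M$ correspond to each other. On corresponding deformations the traces of $W'$ and $W_t$ differ by a constant. Hence $N$ is annihilated by the derivatives of $W'$ if and only if $M$ is annihilated by those of $W_t$. Applied to the simple modules, this shows that $W'$ has no linear terms.

Let $(Q'',W'')$ be the reduced part of $(Q',W')$. The arrows of $Q''$ count the extensions between members of $\Sigma$ which are annihilated by the derivatives of $W_t$. So the full subquiver of $Q''$ on the $S_i$ is $Q$, possibly without the arrows of $c$ if $\ell\le2$. Moreover, $Q''$ and $Q'$ have the same skew-symmetric form. By the Euler formula for $\CC Q$, it is the form of $Q$ evaluated on the dimension vectors of the members of $\Sigma$. Therefore $Q''$ arises from $Q^+$ by adding loops and $2$-cycles.

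\emph{Step 3: passing to the limit.}
By the comparison principle and the choice of $d^+$, we have
\[
\mu(Z(W_t,s_t))\ge\mu(W'',d^+)>\ell|d^+|\ge|d|
\]
for all $t\neq0$. Lemma~\ref{lem:semi} gives $\mu(W,d)=\mu(Z(W_0,s_0))>|d|$. \qed

\section{Tame quivers}\label{sec:quivers}

\subsection{Small configurations}

\begin{lemma}\label{lem:small}
Let $Q$ be a connected tame quiver with at least four vertices.
\begin{itemize}
\item[(a)] Each vertex carries at most one loop.
\item[(b)] Two vertices on a $2$-cycle are joined by exactly one arrow in each direction.
\item[(c)] A null vertex has exactly one neighbour, and this neighbour is not null.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:cover}.

(a) Suppose that $i$ has two loops, and let $j$ be a neighbour of $i$. Let $\Gamma$ consist of $i_0\rightrightarrows i_1$ and an arrow $j_0\to i_1$ or $i_0\to j_1$. It has no path of length two.

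For (b) and (c) we may delete all loops, by Corollary~\ref{cor:def}(b). Then a closed path cannot be closed up by one further arrow.

(b) If there are two arrows $i\to j$ and an arrow $j\to i$, take $\Gamma=(i_0\rightrightarrows j_1\to i_2)$.

(c) A null vertex $v$ is joined with each neighbour by a $2$-cycle. Suppose that it has two neighbours $i$ and $k$, and that some $l\notin\{v,i,k\}$ is a neighbour of $i$. Delete the $2$-cycle between $l$ and $v$, if there is one. Let $\Gamma$ consist of the square
\[
v_0\to i_1\to v_2,\qquad v_0\to k_1\to v_2
\]
and an arrow $l_0\to i_1$ or $i_1\to l_2$. No path of length two in $\Gamma$ can be closed up, so we get a contradiction. Thus there is no such $l$.

If $v$ has exactly two neighbours, it follows that $Q$ has three vertices. If it has at least three, say $i,k,l$, then no two of them are neighbours. In this case let $\Gamma$ be the star with centre $v_1$ and leaves $i_0,k_0,l_0,i_2,k_2$. So $v$ has exactly one neighbour. If this neighbour were null as well, $Q$ would have two vertices.
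\end{proof}

\subsection{Large tame quivers}

\begin{proposition}\label{prp:quiver}
Let $Q$ be a connected tame quiver with at least eleven vertices. Then there is an ideal triangulation $\tau$ with at least eleven arcs such that $Q$ arises from a surface quiver of $\tau$ by deleting the $2$-cycles of some bivalent punctures.
\end{proposition}

\begin{proof}
Delete the loops at null vertices. Then apply Proposition~\ref{prp:morse} with $r=1$, first to each remaining loop and then to each $2$-cycle. This is possible by Lemma~\ref{lem:small}, and because a step creates no loops or $2$-cycles and leaves the other ones in place. We obtain a tame quiver $Q^+$ without loops or $2$-cycles. Besides the vertices of $Q$, it has a vertex of class $\mathbf e_u$ for each loop at a non-null vertex $u$, and a vertex $x_{ij}$ of class $\mathbf e_i+\mathbf e_j$ for each $2$-cycle between $i$ and $j$. Let $Q^\sharp$ be its full subquiver on the non-null vertices.

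We claim that $Q^\sharp$ is connected. Each new vertex of $Q^\sharp$ is a neighbour of a non-null vertex of $Q$. By Lemma~\ref{lem:small}(c), any two non-null vertices of $Q$ are joined by a walk in $Q$ which avoids null vertices. So it suffices to connect, in $Q^\sharp$, two non-null vertices $i,j$ on a $2$-cycle. Choose $k,l\in Q_0$ with $\bil{\mathbf e_i,\mathbf e_k}\ne0$ and $\bil{\mathbf e_j,\mathbf e_l}\neq0$. Either $k$ or $l$ is a common neighbour of $i$ and $j$ in $Q^\sharp$, or $x_{ij}$ is a neighbour of both $k$ and $l$. This proves the claim.

If $v$ is a null vertex of $Q$ with neighbour $u$, then $x_{uv}$ is a twin of $u$ and lies in $Q^\sharp$. Hence $Q^\sharp$ has at least as many vertices as $Q$. By Corollary~\ref{cor:def}(d), we have $Q^\sharp=Q(\tau)$ for some $\tau$.

Consider a $2$-cycle between non-null vertices $i$ and $j$. Then $\bil{\mathbf e_i,\mathbf e_j}=0$. If $x_{ij}$ were not null, $\mathbf e_i+\mathbf e_j-\mathbf e_{x_{ij}}$ would be a radical vector of $Q(\tau)$ supported on three vertices, no two of which are neighbours. This contradicts Lemma~\ref{lem:rad}(a). So $x_{ij}$ is null, which means that $\mathbf e_i+\mathbf e_j$ is radical. By the same lemma, $i$ and $j$ are the radii of a bivalent puncture.

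Thus each new vertex of $Q^\sharp$ comes from a loop at a non-null vertex $u$, or from a $2$-cycle between a non-null vertex $u$ and a null vertex $v$. It is a twin of $u$, so it forms a self-folded pair with $u$. In particular it is the only twin of $u$. In the first case $Q$ has a cap of type O at $u$. In the second case it has a cap of type F or D, according as $v$ has a loop or not. The remaining self-folded pairs consist of vertices of $Q$ and are caps of type S.
\end{proof}

The non-null vertices of $Q$ are vertices of $Q(\tau)$, and every other vertex of $Q(\tau)$ is a twin of one of them. So a vector supported on these vertices is radical for $Q$ if and only if it is radical for $Q(\tau)$. In particular, no vertex of $Q$ has two twins.

\section{Tame potentials on surface quivers}\label{sec:pot}

\subsection{A criterion}
In this section $Q$ is a surface quiver with at least eleven vertices, and $W$ is a reduced potential on $Q$.

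Let $j\rightrightarrows k$ be a double arrow of $Q^\flat$. The sides $j$ and $k$ are inner. Each path $\pi$ of length two from $k$ to $j$ in $Q$ runs through one of the two triangles which contain them. The cubic terms of $W$ containing $\pi$ add up to $z_\pi\pi$, where $z_\pi$ is a linear combination of the two arrows. Consider the following conditions.
\begin{itemize}
\item[(P1)] Every cap term occurs in $W$.
\item[(P2)] If a full triangle contains no arrow of a double arrow, then every lift of its $3$-cycle occurs in $W$.
\item[(P3)] For each double arrow, all $z_\pi$ are non-zero. If $\pi$ and $\pi'$ run through different triangles, then $z_\pi$ and $z_{\pi'}$ are linearly independent.
\end{itemize}

\begin{proposition}\label{prp:crit}
The following are equivalent.
\begin{itemize}
\item[(i)] $\cP(Q,W)$ is tame.
\item[(ii)] $W$ satisfies \textup{(P1)}, \textup{(P2)} and \textup{(P3)}.
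\item[(iii)] $W$ is right equivalent to a surface potential.
\end{itemize}
\end{proposition}

We prove (i)$\Rightarrow$(ii) in Section~\ref{ssec:nec}, (ii)$\Rightarrow$(iii) in Section~\ref{ssec:nf}, and (iii)$\Rightarrow$(i) in Section~\ref{ssec:tame}.

\subsection{Necessity of the conditions}\label{ssec:nec}
Let $W$ be tame.

\emph{Condition} (P1).
Suppose that the term of a cap of type O or D at $u$ is missing. Apply Proposition~\ref{prp:morse} with $r=2$ to $c=\eps$ or $c=\beta\gamma$, respectively. In the second case remove the vertex $v$, which has become isolated. We get a connected tame quiver with more than eleven vertices in which $u$ has two twins. This contradicts Proposition~\ref{prp:quiver}.

Suppose that the term $\beta\eps\gamma$ of a cap of type F is missing. Let $\lambda^2$ be the coefficient of $(\beta\gamma)^2$ in $W$. By Corollary~\ref{cor:def}(a), the potential
\[
W+t^2\eps^2+2t\lambda\,\beta\eps\gamma
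\]
is tame for some $t\ne0$. Its reduced part is obtained by substituting $\eps=-\lambda t^{-1}\gamma\beta+(\text{longer paths})$. The quiver then has a cap of type D, and the coefficient of $(\beta\gamma)^2$ is $\lambda^2+\lambda^2-2\lambda^2=0$. We have just excluded this.

\emph{Condition} (P2).
Suppose that a lift $c$ of the $3$-cycle of a triangle $\Delta$ as in (P2) is missing.

Assume first that $\Delta$ shares at most one side with each other triangle. Write $c\colon i\to j\to k\to i$. By Corollary~\ref{cor:def}(b) we may delete the loops at these vertices, and $c$ is still missing. Proposition~\ref{prp:morse} with $r=1$ gives a tame quiver $Q^+$ with a new vertex $x$ of class $\mathbf e_i+\mathbf e_j+\mathbf e_k$. By Lemma~\ref{lem:rad}(b), $x$ is not null, so $Q^+$ is connected. By Proposition~\ref{prp:quiver}, the vector $\mathbf e_i+\mathbf e_j+\mathbf e_k-\mathbf e_x$ is radical in some $Q(\tau')$ with at least eleven vertices. Mutate $Q(\tau')$ at $k$. The result is again the quiver of an ideal triangulation~\cite{FST}. By~\eqref{eq:mut} our vector equals $\mathbf e_i'+\mathbf e_j'-\mathbf e_x'$, and no two of $i,j,x$ are neighbours after the mutation. This contradicts Lemma~\ref{lem:rad}(a).

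Otherwise $\Delta$ contains an arrow $a\colon i\to j$ of a $2$-cycle $ab$. Write $c=agh$ with $g\colon j\to l$ and $h\colon l\to i$. Give $b$ degree $2$, and let $\Gamma$ consist of
\[
j_0\xrightarrow{g}l_1\xrightarrow{h}i_2\xrightarrow{a}j_3\qquad\text{and}\qquad j_0\xrightarrow{b}i_2 .
\]
The paths $gh$ and $ha$ can only be closed up to $c$. The paths $gha$ and $ba$ cannot be closed up, as $j$ has no loop. This contradicts Lemma~\ref{lem:cover}.

\emph{Condition} (P3).
Let $\pi$ have middle vertex $l$. If $z_\pi=0$, then Lemma~\ref{lem:cover} with $\Gamma=(j_0\rightrightarrows k_1\to l_2)$ gives a contradiction.

Now let $\pi'$ run through the other triangle, with middle vertex $l'$. Suppose that $z_\pi$ and $z_{\pi'}$ are proportional. After a linear change, the two arrows $j\to k$ are $z$ and $z'$, and $z_\pi,z_{\pi'}\in\CC z$.

The only neighbours of $j$ and $k$, apart from each other, are the lifts of the third sides of the two triangles. If such a side is split, its lifts have no neighbours except $j$ and $k$. Since $Q$ is connected and has at least eleven vertices, there is therefore a neighbour $m$ of $l$ or $l'$ which is neither equal to nor a neighbour of $j$ or $k$.

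Restrict to the vertices $j,k,l,l',m$, and contract $z'$ by Lemma~\ref{lem:contr}. The new potential is reduced, because $z'$ occurs in no cubic term of the restriction and there is no arrow $k\to j$. We obtain a connected tame quiver with four vertices. The merged vertex is null and has the two neighbours $l$ and $l'$. This contradicts Lemma~\ref{lem:small}(c).

\subsection{Weights}

\begin{lemma}\label{lem:wt}
There are positive rational weights on the arrows of $Q$ such that $T$ is homogeneous of weight $1$ and the following have weight greater than $1$:
\begin{itemize}
\item[(a)] every $c_p$ of length three, and $\eps^3$ for every cap of type \textup{F};
\item[(b)] every cycle of length at least four, except the terms of the caps of type \textup{D}.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the marked points which are corners of triangles. Suppose that all of them are punctures with exactly three corners. Then there are $n_\Delta$ of them, the surface is closed, and $3n_\Delta=2I+L$. The Euler characteristic is $2n_\Delta-I\le2$. This gives $n_\Delta+L\le4$ and $I+2L\le6$, a contradiction. So one of these points, say $p_0$, is not a puncture with three corners.

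For each other such point $p$, choose a chain of marked points from $p$ to $p_0$ in which consecutive points are corners of a common triangle. In each of these triangles add a small rational amount, the same along the chain, to the first corner and subtract it from the second. Summing over $p$, we get a small function $\eta$ on the corners. Its sum over each triangle is zero, and its sum around each $p\ne p_0$ is positive.

Give the lifts of the arrow at a corner the weight $1/3+\eta$, which we may assume to exceed $3/10$. In a cap of type O, give $\eps$ weight $1/3$. In a cap of type D, give $\beta$ and $\gamma$ weight $1/4$. In a cap of type F, give them weight $3/10$ and give $\eps$ weight $2/5$.

Then $T$ has weight $1$. A cycle $c_p$ of length three consists of three corners, so (a) holds. All weights outside the caps of type D are at least $3/10$. A cycle which uses an arrow of a cap of type D is a power of $\beta\gamma$, or contains $\beta\gamma$ and at least two corners. This proves (b).
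\end{proof}

\subsection{Normal form}\label{ssec:nf}
Let $W$ satisfy (P1)--(P3). We first normalize the terms of small weight by linear changes of arrows.

Rescale one arrow in each cap so that the cap terms have coefficient $1$. Next let $\Delta$ be a triangle as in (P2). At most two of its sides are split. So each lift of its $3$-cycle contains an arrow which lies in no other lift. Rescaling these arrows, we make all the coefficients equal to $1$.

Now consider a double arrow $j\rightrightarrows k$. By (S2), the third side of one of its triangles is inner. Let $\pi'$ be the unique path through this side, and take $z'=z_{\pi'}$ as the arrow $j\to k$ of this triangle. The other triangle contains at most two paths $\pi$. If it contains one, take $z_\pi$ as its arrow $j\to k$. If it contains two paths $\pi^\pm$, rescale their first arrows so that $z_{\pi^+}\equiv z_{\pi^-}$ modulo $z'$, which is possible by (P3). Then $z_{\pi^\pm}=z\pm\nu z'$ for a suitable arrow $z$ and a scalar $\nu$. The cubic terms through the double arrow become the terms of $T$ and $\nu z'(\pi^+-\pi^-)$. The latter equals $\nu c_p$, where $p$ is the puncture at the ends of the split side.

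By (S2), these changes take place in disjoint sets of triangles. By (S3), all other cubic terms are multiples of some $c_p$ of length three, or of $\eps^3$ in a cap of type F. By Lemma~\ref{lem:wt} we now have $W=T+U$, where all terms of $U$ have weight greater than $1$.

Let $J_0$ be the ideal generated by the cyclic derivatives of $T$. It contains the product of any two consecutive arrows of a full triangle. It also contains $\eps^2$ for a cap of type O, the paths $\beta\gamma\beta$ and $\gamma\beta\gamma$ for a cap of type D, and $\beta\eps$, $\eps\gamma$ and $\gamma\beta$ for a cap of type F.

Write the idempotents of a split vertex as $e_{u^\pm}=(e_u\pm\theta_u)/2$, where $e_u=e_{u^+}+e_{u^-}$. Consider a cycle of weight greater than $1$, modulo rotation and modulo $J_0$. If it stays inside a cap, it vanishes or is a power of the loop of a cap of type F. Otherwise we may replace each of its passages through a pending vertex $u$ by a multiple of $\theta_u$, possibly zero. By (S1), what remains is zero or turns around a single puncture. So in all cases the cycle is congruent to a multiple of a power of some $c_p$.

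Let $\omega>1$. By what we have shown, the part of $W$ of weight $\omega$ equals, up to rotation, the sum of a linear combination of powers of the $c_p$ and an element $\sum_\alpha u_\alpha\partial_\alpha T$. Here $u_\alpha$ is parallel to $\alpha$, and its weight exceeds that of $\alpha$ by $\omega-1$. The automorphism $\alpha\mapsto\alpha-u_\alpha$ removes this element, and otherwise changes only terms of weight greater than $\omega$. Only finitely many weights occur below any bound. So we can carry this out for increasing $\omega$, and the composites converge to a right equivalence between $W$ and a surface potential.

\subsection{Tameness of surface QPs}\label{ssec:tame}
We first show that $T$ is tame. Suppose that there is no cap of type D. Regard each pair $u^\pm$ as one vertex with a special loop $e_{u^+}$, which is idempotent. Then $\cP(Q,T)$ is defined by the zero relations of length two listed in Section~\ref{ssec:nf}. At most two arrows start, and at most two end, at each vertex. Each ordinary arrow has at most one predecessor and at most one successor with which it does not form a relation. Hence the quotients of $\cP(Q,T)$ by the powers of the arrow ideal are clannish algebras. They are tame by~\cite{CB1}, so $T$ is tame.

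In general, replace each cap of type D by one of type F, and let $T'$ be the corresponding potential. For $t\neq0$, the reduced part of $T'+t\sum\eps^2$, with the sum over the new loops, is $T$ up to rescaling the arrows $\beta$. So $T$ is tame by Corollary~\ref{cor:def}(a).

Finally let $W$ be a surface potential. By Lemma~\ref{lem:wt}, all terms of $W-T$ have weight greater than $1$. Let $N$ be a common denominator of the weights $w(\alpha)$. Replace each arrow $\alpha$ by $t^{Nw(\alpha)}\alpha$ and divide by $t^N$. This gives a polynomial family $W_t$ with $W_0=T$ and $\cP(Q,W_t)\cong\cP(Q,W)$ for $t\ne0$. By Corollary~\ref{cor:def}(a), $W$ is tame. This completes the proof of Proposition~\ref{prp:crit}. \qed

\section{Proof of Theorem~\ref{thm:main}}

A surface QP with at least eleven vertices is tame by Proposition~\ref{prp:crit}. So the condition of the theorem is sufficient, by Lemma~\ref{lem:mut}.

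Conversely, let $(Q,W)$ be tame. Among the connected QPs which can be reached from it by mutations, choose one with the largest number of pairs of twins. It is tame by Lemma~\ref{lem:mut}, and we denote it again by $(Q,W)$. Choose $\tau$ as in Proposition~\ref{prp:quiver}.

Suppose that the $2$-cycle of some bivalent puncture is missing from $Q$, and let $r,r'$ be its radii. Then $r$ lies on no loop or $2$-cycle, so we may mutate at $r$. The new quiver is connected. Indeed, the non-null vertices remain connected through the mutated form, and the reduction does not involve the arrows at null vertices.

Since $r$ is an inner side, it has no twin. So by~\eqref{eq:mut} all pairs of twins survive the mutation. Moreover, $\mathbf e_{r'}'-\mathbf e_r'=\mathbf e_{r'}+\mathbf e_r$ is radical, so $r$ and $r'$ become twins. This contradicts our choice.

Hence $Q$ is a surface quiver. By Proposition~\ref{prp:crit}, $W$ is right equivalent to a surface potential. \qed

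\end{document}
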